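\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\title[Explicit contours for random Young tableaux]
{Explicit contours for the scaling and local limits\\ of random Young tableaux}
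\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the limit theorems of Borga, Boutillier, F\'eray and M\'eliot
for uniform Poissonized Young tableaux of dilated shape, namely:
\begin{itemize}
\item local convergence to the bead process in the liquid region, and to the empty
configuration in the frozen region;
\item the formula for the limiting height function.
\end{itemize}
The integrand of the Gorin--Rahman kernel is governed by a rational function times an
exponential. Its logarithmic derivative factorizes, and this yields one pair of explicit
contours that serves the liquid region, the frozen region and the boundary between them.
The proof uses no Stirling asymptotics, no classification of real critical points and no
study of the level lines of the action. We also show that finitely many points must be
excluded from the original statement on the frozen region.
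\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The asymptotic theory of random Young diagrams began with the limit shape theorem of
\cite{LS77,VK77}, and determinantal point processes later gave access to their local
structure \cite{BOO00}. For uniform tableaux of a prescribed shape, Pittel and Romik
\cite{PR07} computed the limiting surface of rectangles. For other shapes, its existence
follows from the work of Biane \cite{Bia98} (see \cite{MS22}) or from Sun's variational
principle \cite{Sun18}. Global fluctuations have been studied by Raposo \cite{Rap25}.

Gorin and Rahman \cite{GR19} showed that a Poissonized tableau of any shape is a
determinantal process whose kernel is a double contour integral. Borga, Boutillier, F\'eray
and M\'eliot \cite{BBFM25} analysed this integral for the dilations of a fixed diagram. Their
central result is a local limit theorem \cite[Theorem~16]{BBFM25}, from whose proof they
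obtain a formula for the limiting height function \cite[Theorem~5]{BBFM25}.\footnote{Numbers
and statements from \cite{BBFM25} refer to the arXiv version.} We know of no other proof of
the local theorem.

This paper gives a simpler proof of both theorems. It starts from the same exact formula of
Gorin and Rahman and uses no earlier asymptotic result on tableaux. The further results of
\cite{BBFM25}, such as the continuity criterion and the convergence to infinite tableaux, are
derived there from these two theorems, and we do not revisit them.

\subsection{Poissonized Young tableaux and their beads}
We draw a Young diagram $\la$ in the Russian way, so that the box in row $i$ and column $j$
has abscissa $j-i$. The \emph{profile} of $\la$ is the upper boundary of this picture,
continued by $|x|$. Its slope on $(u,u+1)$, for $u\in\Z$, is $-1$ if $u$ belongs to
\[D_\la=\{\la_i-i:i\ge1\},\]
and $+1$ otherwise.

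Fix a non-empty diagram $\la^0$, and let $a_0<b_1<a_1<\dots<b_m<a_m$ be the local minima and
maxima of its profile. Replacing every box by an $n\times n$ square gives a diagram $\la_N$
with $N=n^2|\la^0|$ boxes. Throughout,
\[M=\sqrt N,\qquad \eta=|\la^0|^{-1/2}=n/M.\]
Once shrunk by the factor $M$, the profile of $\la_N$ is a function $\omega$ independent of
$N$, with local minima $\eta a_i$ and local maxima $\eta b_i$.

A \emph{Poissonized tableau} is a filling of the boxes by numbers in $[0,1]$ that increase
along rows and columns. Let $T_N$ be a uniform one of shape $\la_N$. Its entries are the order
statistics of $N$ independent uniform variables, placed according to an independent uniform
standard tableau. A box with abscissa $x$ and entry $t$ gives a \emph{bead} $(x,t)$, said to be
at height $t$ on the \emph{thread} $x$. The beads form a point process $\X_N$ on
$\Z\times[0,1]$. The \emph{height function} $H_N(x,t)$ counts the beads in $\{x\}\times[0,t]$.

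\subsection{The limiting height function}
For $(x,t)\in[\eta a_0,\eta a_m]\times[0,1]$, the \emph{critical equation} is
\begin{equation}\label{eq:critical}
U\prod_{i=1}^m(U+x-\eta b_i)=(1-t)\prod_{i=0}^m(U+x-\eta a_i).
\end{equation}
The \emph{liquid region} $L$ consists of the points $(x,t)$ for which it has a root $U_c$ in
the open upper half-plane $\HH$. By Lemma~\ref{lem:hurwitz} below, this root is unique and
$0<t<1$ on $L$. The remaining points form the \emph{frozen region}. On $L$ we put
\[\alpha(x,t)=\frac{\Im U_c}{1-t},\qquad \beta(x,t)=\frac{\Re U_c}{|U_c|},\]
and we put $\alpha=0$ on the frozen region.

\begin{theorem}\label{thm:height}
In probability, uniformly for $(x,t)\in[\eta a_0,\eta a_m]\times[0,1]$,
\[\frac1M\,H_N(\lfloor xM\rfloor,t)\longrightarrow\frac1\pi\int_0^t\alpha(x,s)\dd s.\]
\end{theorem}

\subsection{The local limit}
For $\alpha>0$ and $\beta\in(-1,1)$, Boutillier's \emph{bead process} \cite{Bou09} of
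intensity $\alpha$ and skewness $\beta$ is the determinantal process on $\Z\times\R$ with
kernel
\begin{equation}\label{eq:bead}
J_{\alpha,\beta}(k_1,s_1;k_2,s_2)=\frac{\alpha}{2\pi}\int_\R
\big(\One_{|u|\le1}-\One_{k_1>k_2}\big)\,\E^{\I\alpha(s_1-s_2)u}
\big(\beta+\I u\sqrt{1-\beta^2}\,\big)^{k_2-k_1}\dd u .
\end{equation}
Fix $(x_0,t_0)\in[\eta a_0,\eta a_m]\times[0,1]$ and integers $x_N$ with $x_N/M\to x_0$, and
let
\[\widetilde\X_N=\{(k,s)\in\Z\times\R:(x_N+k,\,t_0+s/M)\in\X_N\}.\]
We call the $m+1$ frozen points $(0,0),(\eta b_1,1),\dots,(\eta b_m,1)$ \emph{exceptional}.

\begin{theorem}\label{thm:local}
The following holds as $N\to\infty$, for the vague topology on point configurations.
\begin{enumerate}
\item If $(x_0,t_0)\in L$, then $\widetilde\X_N$ converges in distribution to the bead process
of intensity $\alpha(x_0,t_0)$ and skewness $\beta(x_0,t_0)$.
\item If $(x_0,t_0)$ is frozen and not exceptional, then $\widetilde\X_N$ converges in
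probability to the empty configuration.
\item If $(x_0,t_0)$ is exceptional and $x_N=x_0M$, then $\widetilde\X_N$ does not converge to
the empty configuration.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem~16]{BBFM25} it is assumed that $x_0M$ is an integer, and the conclusion of
(2) is stated at every frozen point. By (3), that statement fails at the exceptional points,
where the extreme entries of the tableau lie. Parts (1) and (2) prove it at all other points.
\end{remark}

\subsection{Methods}
The kernel is essentially a double integral of $\Phi(z)/(\Phi(w)(z-w))$. The general scheme,
as in \cite{OR03}, is to move to contours on which $|\Phi(z)|\le|\Phi(w)|$, so that only the
residue at $z=w$ survives. The difficulty is to find such contours. In
\cite[Sections~3--5]{BBFM25}, $\Phi$ is approximated by Stirling's formula, with separate
estimates near the real axis. The real critical points of the limiting action are then
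located, and contours are built from its level lines in four regimes, one liquid and three
frozen. Multiple critical points and special values of $x_0$ need further adjustments.

We keep $\Phi$ exact. There are a point $\zeta$ of the closed upper half-plane and a positive
measure $\kappa$ on $\R$ such that
\[-\frac1M\,\mathrm d\log\Phi(z)=\frac{(z-\zeta)(z-\bar\zeta)\dd z}{z}\cdot
\int\frac{\kappa(\mathrm dy)}{z-y}.\]
Along a curve where the first factor is purely imaginary, the variation of $\log|\Phi|$ involves
only the imaginary part of the second factor, whose sign is known. The two such curves through
$\zeta$ have a closed form and do not depend on $\kappa$. They are our contours, whether or
not $\zeta$ is real.

The use of an exact critical point at finite $N$ is borrowed from work on bulk universality,
for instance \cite{Shc09,GP19}. Metcalfe \cite{Met13} proved a sine kernel limit for
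Gelfand--Tsetlin patterns that is governed by the same critical equation. The factorization
is an elementary case of the factorization of generalized Nevanlinna functions \cite{DLLS00},
and our direct proof uses a quantity familiar from \cite{Bia97}. The step that we have not
seen elsewhere is the choice of contours, that is, Lemma~\ref{lem:descent}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} rewrites the kernel. Section~\ref{sec:contours} constructs $\zeta$
and the contours. Theorem~\ref{thm:local} is proved in Section~\ref{sec:asymptotics}, and
Theorem~\ref{thm:height} in Section~\ref{sec:height}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Gorin--Rahman kernel}
For a diagram $\la$ with $\ell$ rows, let
\[F_\la(u)=\frac{\Gamma(u+1+\ell)}{\prod_{i=1}^{\ell}(u-\la_i+i)}.\]
This function has no zeros. Its poles are simple and form the set $D_\la$. Write
\[P(x_1,t_1;x_2,t_2)=\One_{x_1>x_2,\ t_1<t_2}\,\frac{(t_1-t_2)^{x_1-x_2-1}}{(x_1-x_2-1)!}.\]
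We quote \cite[Theorem~1.5]{GR19}, in the variables and with the contour convention of
\cite[Section~2.1]{BBFM25}.

\begin{theorem}[Gorin--Rahman]\label{thm:GR}
The beads of a uniform Poissonized tableau of shape $\la$ form a determinantal process on
$\Z\times(0,1)$ with kernel
\begin{multline*}
K_\la(x_1,t_1;x_2,t_2)=P(x_1,t_1;x_2,t_2)\\
-\frac1{(2\pi\I)^2}\oint\!\!\oint\frac{F_\la(u)}{F_\la(v)}\,
\frac{\Gamma(v-x_1+1)}{\Gamma(u-x_2+1)}\,
\frac{(1-t_2)^{u-x_2}(1-t_1)^{x_1-1-v}}{u-v}\dd v\dd u .
\end{multline*}
Both contours are positively oriented. The $v$-contour encloses the poles of
$\Gamma(v-x_1+1)/F_\la(v)$. The $u$-contour encloses the $v$-contour and the poles of
$F_\la(u)/\Gamma(u-x_2+1)$.
\end{theorem}

Take $\la=\la_N$ and a base point $(x,t)\in\Z\times(0,1)$, and set $\tau=-\log(1-t)$. The
quotient $F_\la(u)/\Gamma(u-x+1)$ is a rational function, equivalent to $u^x$ at infinity. Its
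poles are the integers $u\ge x$ in $D_\la$, its zeros are the integers $u<x$ outside $D_\la$,
and all are simple. We substitute $u=x-\frac12+Mz$, and call $Y$ the set of these zeros and
poles in the variable $z$. The poles are then the positive points of $Y$ and the zeros are
the negative ones. Hence $(1-t)^{Mz}F_\la(u)/\Gamma(u-x+1)=M^x\Phi(z)$, where
\begin{equation}\label{eq:Phi}
\Phi(z)=\E^{-M\tau z}\prod_{y\in Y}(z-y)^{-\sgn y},\qquad \sum_{y\in Y}\sgn y=-x.
\end{equation}
We shall always have $x=O(M)$, so $Y$ has $O(M)$ points and stays in a bounded interval.

For $j=1,2$, let $x_j=x+k_j$ and $t_j=t+s_j/M$. The process of beads in the coordinates
$(k,s)$ has the kernel
\[\widetilde K(k_1,s_1;k_2,s_2)=M^{k_1-k_2-1}K_{\la_N}(x_1,t_1;x_2,t_2),\]
since the factor $M^{k_1-k_2}$ cancels in determinants. Put
\[E_j(z)=\frac{\Gamma(Mz+\frac12)}{\big(M(1-t_j)\big)^{k_j}\,\Gamma(Mz+\frac12-k_j)}
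\Big(\frac{1-t_j}{1-t}\Big)^{Mz},\qquad A=\Phi E_2,\qquad B=\frac1{\Phi E_1}.\]
With $v=x-\frac12+Mw$, Theorem~\ref{thm:GR} reads
\begin{equation}\label{eq:kernel}
\widetilde K=P(k_1,s_1;k_2,s_2)-\frac{\mathcal I}{\sqrt{(1-t_1)(1-t_2)}},\qquad
\mathcal I=\frac1{(2\pi\I)^2}\oint\!\!\oint\frac{A(z)B(w)}{z-w}\dd w\dd z.
\end{equation}
The quotient of gamma functions in $E_j$ is a product of $|k_j|$ linear factors, or the
inverse of such a product. So, for fixed $t$,
\begin{equation}\label{eq:E}
E_j(z)\longrightarrow\Big(\frac z{1-t}\Big)^{k_j}\E^{-s_jz/(1-t)},
\end{equation}
locally uniformly in $z\ne0$ and $(k_j,s_j)$. Let $\Delta$ be the disc
$\{|z|<\max(|k_1|,|k_2|)/M\}$. Outside $\Delta$, the $E_j$ have neither zeros nor poles.
Therefore $AB=E_2/E_1$ has no poles there, and the poles of $A$ and of $B$ there are positive
and negative points of $Y$ respectively.

We denote the rescaled density of beads by
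\[\varrho_N(x,t)=\widetilde K(0,0;0,0)=K_{\la_N}(x,t;x,t)/M.\]
In this case $A=\Phi$, $B=1/\Phi$, and $\Delta$ is empty.

\subsection{Changing the contours}

\begin{lemma}\label{lem:change}
Let $\Omega_+$ and $\Omega_-$ be bounded open sets whose positively oriented boundaries
$\Gamma_\pm$ are finite unions of rectifiable Jordan curves, with $\Gamma_+\cap\Gamma_-$
finite. Suppose that $\Omega_+$ contains the poles of $A$ and of $AB$, and that $\Omega_-$
contains those of $B$. Then
\begin{equation}\label{eq:change}
\mathcal I=\frac1{2\pi\I}\int_{\Gamma_+\cap\Omega_-}A(z)B(z)\dd z
+\frac1{(2\pi\I)^2}\oint_{\Gamma_+}\!\oint_{\Gamma_-}\frac{A(z)B(w)}{z-w}\dd w\dd z.
\end{equation}
\end{lemma}

\begin{proof}
Let $B_0$ be the sum of the principal parts of $B$, so that $B-B_0$ is entire. Computing the
$w$-integral in \eqref{eq:kernel} by residues gives $\mathcal I=\frac1{2\pi\I}\oint AB_0\dd z$,
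over a contour around all the poles. Since $AB_0=AB-A(B-B_0)$, these poles lie in $\Omega_+$,
and we may integrate over $\Gamma_+$. It remains to insert the residue formula
\[B_0(z)=B(z)\One_{z\in\Omega_-}+\frac1{2\pi\I}\oint_{\Gamma_-}\frac{B(w)}{z-w}\dd w,
\qquad z\notin\Gamma_-.\qedhere\]
\end{proof}

\section{The critical point and the contours}\label{sec:contours}

In this section $x/M$ stays in a bounded set and $t$ in a compact subset of $(0,1)$. The
positive constants $c$, $C$ and $R$ depend only on these sets and on $\la^0$.

\subsection{The critical point}
Define
\begin{equation}\label{eq:f}
f(z)=-\frac{z\,\Phi'(z)}{M\,\Phi(z)}=\tau z-\frac xM+\frac1M\sum_{y\in Y}\frac{|y|}{z-y},
\qquad \sigma(z)=\tau-\frac1M\sum_{y\in Y}\frac{|y|}{|z-y|^2}.
\end{equation}
Then $\Im f(z)=\sigma(z)\Im z$, and $f'=\sigma$ on $\R\setminus Y$. We fix $R$ so large that
$Y\subset(1-R,R-1)$, and that $f(z)\ne0$ and $\sigma(z)>0$ whenever $|z|\ge R-1$.

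\begin{lemma}\label{lem:factor}
There are a zero $\zeta\notin Y$ of $f$ with $\Im\zeta\ge0$, and a positive measure $\kappa$ of
mass $\tau$ on $[-R,R]$, such that
\begin{equation}\label{eq:factor}
f(z)=q(z)\int\frac{\kappa(\mathrm dy)}{z-y},\qquad q(z)=(z-\zeta)(z-\bar\zeta).
\end{equation}
In particular, $f$ has no zero in $\HH\setminus\{\zeta\}$.
\end{lemma}

\begin{proof}
Let $\eps>0$. After clearing denominators, $f(z)=\I\eps$ is a polynomial equation, and the sum
of its roots has imaginary part $\eps/\tau$. So it has a root $z_\eps\in\HH$, and
$\sigma(z_\eps)>0$. Let $\zeta$ be a limit point of $z_\eps$ as $\eps\to0$. It lies outside
$Y\cup\{\infty\}$, where $f$ has poles, and it satisfies $f(\zeta)=0$ and $\sigma(\zeta)\ge0$.

The rational function $f/q$ has a simple pole at each $y\in Y$, with residue
$|y|/(M|y-\zeta|^2)>0$. If $\zeta\notin\R$, it has no other pole. If $\zeta\in\R$, it has in
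addition at most a simple pole at $\zeta$, with residue $f'(\zeta)=\sigma(\zeta)\ge0$. As
$f/q\sim\tau/z$ at infinity, \eqref{eq:factor} is its partial fraction expansion. The last
claim holds because the integral has negative imaginary part on $\HH$.
\end{proof}

\begin{lemma}\label{lem:hurwitz}
Suppose that $(x/M,t)\to(x_0,t_0)\in[\eta a_0,\eta a_m]\times(0,1)$. If $(x_0,t_0)\in L$, then
$U_c$ is unique and $\zeta\to U_c$. Otherwise $\Im\zeta\to0$. Moreover, the points with
$t_0\in\{0,1\}$ are frozen.
\end{lemma}

\begin{proof}
For $y\in(\Z+\frac12)/M$, the number $\frac12(\sgn y-\omega'(x/M+y))$ equals $\sgn y$ if
$y\in Y$, and $0$ otherwise. Put $\chi(y)=\frac12(\sgn y-\omega'(x_0+y))$. By convergence of
Riemann sums, locally uniformly on $\HH$,
\[\frac{f(z)}z=\tau+\frac1M\sum_{y\in Y}\frac{\sgn y}{z-y}\ \longrightarrow\
g(z):=-\log(1-t_0)+\int\frac{\chi(y)\dd y}{z-y}.\]
Integrating the step function $\chi$ gives
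\[\E^{g(z)}=\frac{z\prod_{i=1}^m(z+x_0-\eta b_i)}{(1-t_0)\prod_{i=0}^m(z+x_0-\eta a_i)}.\]
Since $|\chi|\le1$, we have $|\Im g|\le\pi$. So the zeros of $g$ in $\HH$ are exactly the roots
of \eqref{eq:critical} in $\HH$. By Hurwitz's theorem and Lemma~\ref{lem:factor}, any such root
is the limit of $\zeta$. If there is none, all limit points of the bounded sequence $\zeta$ are
real.

For $t_0=1$, the roots of \eqref{eq:critical} are visibly real. For $t_0=0$, we have
$\Im(zg(z))=-\Im z\int y\chi(y)|z-y|^{-2}\dd y<0$ on $\HH$, because $y\chi(y)\ge0$ and
$\chi\not\equiv0$. So $g$ has no zero there.
\end{proof}

\subsection{The contours}
Write $r=|\zeta|<R-1$ and $\xi=\Re\zeta$. For $\rho>0$, set
\[\psi(\rho)=\sgn(\rho-r)\,\Big(\int_r^\rho(s-r)\Big(1+\frac rs\Big)\dd s\Big)^{1/2}.\]
This function is continuous and increasing. We let $\psi(0)$ be its limit at $0$, which is
$-\infty$ if $r>0$ and $0$ if $r=0$. Comparing $1+r/s$ with $2$, $1$ and $3$ respectively gives
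\begin{equation}\label{eq:psi}
\begin{gathered}
\psi(\rho)<\rho-r\quad\text{for }\rho\ne r,\\
|\psi(\rho)|\ge\tfrac12|\rho-r|\quad\text{for all }\rho,\qquad
|\psi(\rho)|\le2|\rho-r|\quad\text{for }\rho\ge r/2.
\end{gathered}
\end{equation}
Our contours $\Gamma_\pm$ are the positively oriented boundaries of
\begin{equation}\label{eq:Omega}
\Omega_\pm=\big\{z\in\C:\ |z|<R,\ \ \pm(\Re z-\xi)>\psi(|z|)\big\}.
\end{equation}

Since $|\xi|\le r$, the first inequality in \eqref{eq:psi} shows that $\Omega_+$ contains
$(0,R)\setminus\{\zeta\}$ and that $\Omega_-$ contains $(-R,0)\setminus\{\zeta\}$. Both sets
contain the disc $\{|z|<c_0r\}$ for an absolute constant $c_0>0$, because $\psi(\rho)/r$ is a
function of $\rho/r$ that tends to $-\infty$ at $0$. Hence the conditions on poles in
Lemma~\ref{lem:change} hold as soon as
\begin{equation}\label{eq:k}
\max(|k_1|,|k_2|)\le c_0rM.
\end{equation}

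The contour $\Gamma_\pm$ is symmetric about the real axis. It consists of an arc of the circle
$|z|=R$ through $\pm R$, and of the curve
\begin{equation}\label{eq:curve}
\Re z=\xi\pm\psi(|z|),\qquad |z|\le R.
\end{equation}
This curve has a point of modulus $\rho$ if and only if $-\rho\le\psi(\rho)\pm\xi\le\rho$. The
right inequality always holds, strictly if $\rho\ne r$. The left one holds exactly for
$\rho\ge\rho_\pm$, where $\rho_\pm\le r$ is the zero of the increasing function
$\rho+\psi(\rho)\pm\xi$. So the upper half of \eqref{eq:curve} is a path $z(\rho)$,
parametrized by the modulus $\rho\in[\rho_\pm,R]$. It starts at $\mp\rho_\pm$ and satisfies
$z(r)=\zeta$. For $\rho\notin\{\rho_\pm,r\}$ it is smooth and lies in $\HH$.

Thus $\Gamma_+$ leaves the large circle, moves inwards to $\zeta$, passes to the left of the
origin, and returns through $\bar\zeta$. By \eqref{eq:Omega},
\begin{equation}\label{eq:arc}
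\Gamma_+\cap\Omega_-=\Gamma_+\cap\{|z|<r\}
\quad\text{is the arc from $\zeta$ to $\bar\zeta$ through $-\rho_+$.}
\end{equation}
When $\zeta$ is real, this arc is empty or closes up, and one of the sets $\Omega_\pm$ may
consist of two Jordan domains touching at $\zeta$. The arguments below cover these cases as
they stand.

\begin{lemma}\label{lem:descent}
For $z\in\Gamma_\pm$, we have $\ \pm\log|\Phi(z)/\Phi(\zeta)|\le-cM(|z|-r)^4$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\Im z\ge0$. The function
\begin{equation}\label{eq:Theta}
\Theta(z)=(\Re z-\xi)^2-\psi(|z|)^2=\Re\big(\tfrac12z^2-2\xi z+r^2\log z\big)+\text{const}
\end{equation}
vanishes on \eqref{eq:curve}, and it is the real part of a primitive of $q(z)/z$. Hence, along
$z=z(\rho)$ with $\rho\notin\{\rho_\pm,r\}$, we have $q(z)\,z'/z=\I h$ with $h$ real. Since
$\Im q(z)=\pm2\psi(\rho)\Im z$, the value of $h$ is given by
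\[\frac1\rho=\Re\frac{z'}z=\Re\frac{\I h}{q(z)}=\pm\frac{2h\,\psi(\rho)\Im z}{|q(z)|^2}.\]
Now \eqref{eq:f} and \eqref{eq:factor} yield the identity
\begin{equation}\label{eq:key}
\frac{\mathrm d}{\mathrm d\rho}\log|\Phi(z)|
=-M\Re\Big(\I h\int\frac{\kappa(\mathrm dy)}{z-y}\Big)
=\mp\frac{M\,|q(z)|^2}{2\rho\,\psi(\rho)}\int\frac{\kappa(\mathrm dy)}{|z-y|^2}.
\end{equation}
We have $|q(z)|\ge(\Re z-\xi)^2=\psi(\rho)^2$, and the last integral is at least
$\tau/(4R^2)$. By \eqref{eq:psi}, the right-hand side of \eqref{eq:key} therefore has the sign
of $\mp(\rho-r)$ and modulus at least $cM|\rho-r|^3$. Integrating from $r$ proves the lemma on
the curve \eqref{eq:curve}.

For $z=R\E^{\I\theta}$ with $0<\theta<\pi$, we have
$\frac{\mathrm d}{\mathrm d\theta}\log|\Phi(z)|=M\Im f(z)>0$ by the choice of $R$. So on the
circular arc of $\Gamma_\pm$, the function $\pm\log|\Phi|$ is largest at the endpoints, which
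lie on \eqref{eq:curve}.
\end{proof}

It remains to check that the singularity at $z=w$ does no harm, uniformly in $\zeta$.

\begin{lemma}\label{lem:small}
The contours $\Gamma_\pm$ have length at most $C$ and meet only at $\zeta$ and $\bar\zeta$.
Moreover,
\[\int_{\Gamma_+}\!\int_{\Gamma_-}\Big|\frac{\Phi(z)}{\Phi(w)}\Big|\,
\frac{|\mathrm dw|\,|\mathrm dz|}{|z-w|}\le CM^{-1/16}.\]
\end{lemma}

\begin{proof}
Let $z\in\Gamma_+$, $w\in\Gamma_-$ and $\rho=|z|$, and let $d(z)$ be the distance from $z$ to
$\{\zeta,\bar\zeta\}$. We use three facts.

\smallskip
(a) \emph{The length of $\Gamma_\pm$ inside any disc of radius $\delta$ is at most $C\delta$.}
This is clear for the circular arcs. On a horizontal or vertical line avoiding $0$, the
derivative of $\Theta$ is a cubic polynomial divided by $|z|^2$. By Rolle's theorem, such a
line meets \eqref{eq:curve} at most four times. So each coordinate has total variation at most
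$8\delta$ on the part of that curve inside the disc.

\smallskip
(b) \emph{We have $|z-w|\ge\frac12|\rho-r|$.} This is clear if $r$ lies between $\rho$ and
$|w|$. Otherwise $\psi(\rho)$ and $\psi(|w|)$ have the same sign, and
$|\Re(z-w)|\ge|\psi(\rho)+\psi(|w|)|\ge\frac12|\rho-r|$.

\smallskip
(c) \emph{We have $d(z)^2\le C|\rho-r|$.} This is clear if $\rho=R$, so let $z$ lie on the
upper half of \eqref{eq:curve}. Then $|\Re z-\xi|\le3|\rho-r|$, by \eqref{eq:psi} if
$\rho\ge r/2$, and because $|\Re z-\xi|\le\rho+r$ if $\rho<r/2$. Consequently
\[(\Im z-\Im\zeta)^2\le|(\Im z)^2-(\Im\zeta)^2|\le|\rho^2-r^2|+|(\Re z)^2-\xi^2|
\le C|\rho-r|.\]

By (b) and (c), $|z-w|\ge c\,d(z)^2$. Together with (a), this gives the first assertions. By
(a) again, each dyadic annulus around $z$ contributes at most $C$ to
$\int_{\Gamma_-}|\mathrm dw|/|z-w|$. This integral is therefore at most
$C(1+|\log d(z)|)\le C\,d(z)^{-1/2}$. By Lemma~\ref{lem:descent} and (c),
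$|\Phi(z)/\Phi(w)|\le\E^{-cMd(z)^8}$. Finally, we split $\Gamma_+$ according to the dyadic
size of $d(z)$ and use (a), which bounds the double integral by
\[C\sum_{\delta\in2^{\Z}}\delta^{1/2}\,\E^{-cM\delta^8}\le CM^{-1/16}.\qedhere\]
\end{proof}

\section{Asymptotics for the kernel}\label{sec:asymptotics}

\subsection{The liquid region}

\begin{proof}[Proof of Theorem~\ref{thm:local}\,(1)]
Take the base point $(x_N,t_0)$, and let the $(k_j,s_j)$ stay in a bounded set. By
Lemma~\ref{lem:hurwitz}, $\zeta\to U_c\ne0$. So \eqref{eq:k} holds for large $N$, and we may
apply Lemma~\ref{lem:change} to the sets \eqref{eq:Omega}. The contours lie in the annulus
$c_0r\le|z|\le R$, where \eqref{eq:E} holds uniformly. In particular $E_2(z)/E_1(w)$ is
bounded, and the double integral in \eqref{eq:change} tends to $0$ by Lemma~\ref{lem:small}.
In the single integral we use \eqref{eq:E} and \eqref{eq:arc}, and set $V=z/(1-t_0)$. With
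$V_c=U_c/(1-t_0)$, we obtain, locally uniformly,
\begin{equation}\label{eq:limit}
\widetilde K\longrightarrow K_\infty:=P(k_1,s_1;k_2,s_2)
+\frac1{2\pi\I}\int_{\bar V_c}^{V_c}\E^{(s_1-s_2)V}\,V^{k_2-k_1}\dd V,
\end{equation}
where the path passes to the left of $0$.

We move this path to the vertical line
$V=\Re V_c+\I\alpha u=|V_c|(\beta+\I u\sqrt{1-\beta^2})$, $u\in\R$. If $k_1\le k_2$, there is
no pole, and the path becomes the segment $|u|\le1$. If $k_1>k_2$ and $s_1>s_2$, we push the
path to infinity on the left. By Jordan's lemma it becomes the two half-lines $|u|\ge1$,
oriented downwards. If $k_1>k_2$ and $s_1<s_2$, then $P$ is the residue of the integrand at
$0$. Adding it moves the path to the right of $0$, and pushing the path to infinity on the
right gives the same half-lines. Comparing with \eqref{eq:bead}, we find
\[K_\infty=\E^{(s_1-s_2)\Re V_c}\,|V_c|^{k_2-k_1}\,J_{\alpha,\beta}\]
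outside the null set $\{k_1>k_2,\ s_1=s_2\}$. The prefactor cancels in determinants, so
$K_\infty$ is a kernel for the bead process.

The conclusion is standard. For $\varphi$ continuous with compact support, we have
\[\EE\prod_{p\in\widetilde\X_N}(1+\varphi(p))=\sum_{l\ge0}\frac1{l!}
\int\det\big[\widetilde K(p_i;p_j)\big]_{i,j\le l}\ \prod_{i\le l}\varphi(p_i)\dd p_i .\]
Since $K_\infty$ is locally bounded, Hadamard's inequality bounds the $l$-th term by
$C^ll^{l/2}/l!$, uniformly in $N$. So the Laplace functionals converge to those of the bead
process.
\end{proof}

\subsection{The density of beads and the frozen region}

\begin{proposition}\label{prop:density}
Let $(x,t)\in\Z\times(0,1)$ depend on $N$, and suppose that $(x/M,t)$ tends to a point
$(x_0,t_0)\in[\eta a_0,\eta a_m]\times[0,1]$ that is not exceptional. Then
$\varrho_N(x,t)\to\alpha(x_0,t_0)/\pi$.
\end{proposition}

\begin{proof}
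Here $k_1=k_2=0$ and $AB=1$, and \eqref{eq:k} holds even if $r=0$. If $0<t_0<1$, then
\eqref{eq:kernel}, \eqref{eq:change}, \eqref{eq:arc} and Lemma~\ref{lem:small} give
\begin{equation}\label{eq:density}
\varrho_N(x,t)=\frac{\Im\zeta}{\pi(1-t)}+O(M^{-1/16}),
\end{equation}
and Lemma~\ref{lem:hurwitz} concludes.

For $t_0\in\{0,1\}$ we must show that $\varrho_N\to0$, and crude bounds suffice. We apply
Lemma~\ref{lem:change} to two discs with disjoint boundaries. The single integral in
\eqref{eq:change} then vanishes, since its path is empty or closed.

Let $t_0=0$, so that $\tau\to0$ and $x_0\ne0$. For large $|z|$, \eqref{eq:Phi} gives
$\log|\Phi(z)|=x\log|z|+O(M\tau|z|+M/|z|)$. Take discs centred at $0$ with radii $R_0$ and
$2R_0$, where $\Omega_+$ is the smaller one if $x_0>0$ and the larger one if $x_0<0$. On their
boundaries,
\[|\Phi(z)/\Phi(w)|\le2^{-|x|}\exp\big(CM(\tau R_0+1/R_0)\big),\]
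with $C$ independent of $R_0$. This tends to $0$ if $R_0$ is fixed and large enough.

Let $t_0=1$, and choose $\delta>0$ with $|x_0-\eta b_i|>3\delta$ for all $i$. If all points of
$Y$ have the same sign, then $\Phi$ or $1/\Phi$ is entire, and $\varrho_N=0$ (take disjoint
discs). Otherwise, let $y_-<0<y_+$ be the points of $Y$ adjacent to $0$. The slope of $\omega$
is $+1$ at $x/M+y_-$ and $-1$ at $x/M+y_+$, so some local maximum $\eta b_i$ lies between
these two points. Hence $y_+-y_-\ge3\delta$ for large $N$. Take the discs with diameters
$[y_+-\delta,R_0]$ and $[-R_0,y_-+\delta]$, for a large fixed $R_0$. Their boundaries are at
distance at least $\delta$ from $Y$, and $\Re(z-w)\ge\delta$ on them. By \eqref{eq:Phi},
$\varrho_N\le\E^{CM}(1-t)^{\delta M-1}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}\,(2) and (3)]
The expected number of points of $\widetilde\X_N$ in $\{k\}\times[-l,l]$ is at most $2l$ times
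the supremum of $\varrho_N(x_N+k,t)$ over $t\in(0,1)$ with $|t-t_0|\le l/M$. In case (2) this
supremum tends to $0$, because Proposition~\ref{prop:density} allows any sequence of such $t$.

For (3), note that the smallest and largest entries of $T_N$ are at expected distance
$1/(N+1)=o(1/M)$ from $0$ and $1$ respectively. The smallest is always on the thread $0$. By
the hook formula (see \cite{Ker00}), the largest is on the thread $nb_i$ with probability
\[\frac1{|\la^0|}\,\frac{\prod_{j=0}^m|b_i-a_j|}{\prod_{j\ne i}|b_i-b_j|},\]
which is positive and independent of $n$. So at an exceptional point, the probability that
$\widetilde\X_N$ meets $\{0\}\times[-1,1]$ stays bounded away from $0$.
\end{proof}

\begin{remark}
For $0<t_0<1$, the fact that $\la_N$ is a dilation was used only to compute $g$ in
Lemma~\ref{lem:hurwitz}. At such heights, parts (1) and (2) of Theorem~\ref{thm:local} therefore
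hold for all diagrams with $N$ boxes and $O(\sqrt N)$ rows and columns whose rescaled profiles
converge uniformly to some $\omega$, with the equation $g(U)=0$ in place of
\eqref{eq:critical}. Indeed, the slopes then converge weakly, which is all that the Riemann
sums require. This extension is the first direction proposed in \cite[Section~1.8]{BBFM25}.
\end{remark}

\section{The limiting height function}\label{sec:height}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Fix $x\in[\eta a_0,\eta a_m]$ and write $H(t)=H_N(\lfloor xM\rfloor,t)$. Let $0<t'<t''<1$ and
$l>0$. For $s\in[t',t'']$, put $Z(s)=H(s+l/M)-H(s)$. By \eqref{eq:density} and
Proposition~\ref{prop:density}, $\EE Z(s)$ is bounded uniformly in $s$ and large $N$, and it
tends to $l\alpha(x,s)/\pi$. With the base point $(\lfloor xM\rfloor,s)$,
\[\operatorname{Var}Z(s)=\EE Z(s)-\int_0^l\!\!\int_0^l
\widetilde K(0,s_1;0,s_2)\,\widetilde K(0,s_2;0,s_1)\dd s_1\dd s_2 .\]
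If $(x,s)\in L$, then by \eqref{eq:limit} the integrand converges uniformly to the square of
$\frac{\sin\alpha(s_1-s_2)}{\pi(s_1-s_2)}$, which is non-negative. Therefore
\[\limsup_{N\to\infty}\EE\,\big|Z(s)-l\alpha(x,s)/\pi\big|\le\sqrt{l\alpha(x,s)/\pi}.\]
This also holds if $(x,s)\notin L$, as then $\EE Z(s)\to0$. Since $H$ is non-decreasing,
$H(t'')-H(t')$ differs from $\frac Ml\int_{t'}^{t''}Z(s)\dd s$ by at most $Z(t')+Z(t'')$. The
reverse Fatou lemma now gives
\begin{equation}\label{eq:L1}
\limsup_{N\to\infty}\EE\,\Big|\frac{H(t'')-H(t')}M-\frac1\pi\int_{t'}^{t''}\alpha(x,s)\dd s\Big|
\le\frac C{\sqrt l},
\end{equation}
with $C$ independent of $l$. So the left-hand side is $0$.

If a thread has $j$ beads in an interval, the corresponding boxes are the diagonal of a
$j\times j$ square whose entries all lie in that interval. An interval of length $\eps$
contains $\eps N$ entries on average. Hence $\EE H(\eps)$ and $\EE[H(1)-H(1-\eps)]$ are at
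most $M\sqrt\eps$. We may thus let $t'\to0$, and if needed $t''\to1$, in \eqref{eq:L1}. This
proves the convergence at each $(x,t)$.

Finally, $H_N$ is non-decreasing in $t$ and changes by at most $1$ between adjacent threads.
The limit is therefore $1$-Lipschitz in $x$, and it is continuous in $t$. So convergence on
finite grids implies uniform convergence.
\end{proof}

By the Glivenko--Cantelli theorem, Theorem~\ref{thm:height} also holds for a uniform standard
tableau of shape $\la_N$ whose entries are divided by $N$.

\end{document}
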